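\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\vc}{\mathbf}

\begin{document}

\title[Egyptian Fractions with Prescribed Prime Factors]{Egyptian Fractions with Prescribed Prime Factors: \\ Order of Growth and Possible Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Egyptian fractions, $S$-unit equations, gap principle, asymptotic enumeration}

\begin{abstract}
For a fixed set of $t$ primes, let $T_k$ be the number of ways to write~$1$ as a sum of $k$ distinct unit fractions whose denominators have no other prime factors. Chen, Elsholtz and Jiang showed that $T_k$ lies between $\exp(ck)$ and $\exp(Ck^2)$ if $k$ is large and $T_k\neq0$. They asked whether it grows only exponentially.

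We answer this question in the negative and show that $\log T_k$ is of order $tk\log k$. The lower bound comes from short $p$-adic expansions. The upper bound comes from a recursion over weighted levels of $p$-adic valuations.

We also determine for which large $k$ such a representation exists.
\end{abstract}

\maketitle

\section{Introduction}

Representations of $1$ as a sum of unit fractions,
\begin{equation}\label{eq:main}
  \frac1{x_1}+\frac1{x_2}+\dots+\frac1{x_k}=1,
\end{equation}
are an old subject, see the survey~\cite{BE}. If the denominators are unrestricted, their number grows doubly exponentially in $k$ (see \cite{OAI} and also~\cite{BvD}). We are interested in denominators that are composed of finitely many given primes. This restriction arises in coding theory~\cite{EHP} and in the classification of modular tensor categories~\cite{CMPRW}.

The case of a single prime is well understood, provided that denominators may be repeated. The number of unordered solutions grows exponentially, see Flajolet and Prodinger~\cite{FP} and Elsholtz, Heuberger and Prodinger~\cite{EHP}. For ordered solutions, Krenn and Wagner~\cite{KW} proved an asymptotic formula of the shape $\alpha\gamma^k k!$.

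\medskip

Much less is known for several primes. Let $P$ be a set of $t$ primes, and let $S$ be the set of positive integers without prime factors outside $P$. We write $T_k$ for the number of solutions of~\eqref{eq:main} with
\begin{equation}\label{eq:distinct}
  1<x_1<x_2<\dots<x_k,\qquad x_1,\dots,x_k\in S,
\end{equation}
and we set $\K=\{k : T_k>0\}$. For example, $T_{11}=17$ for $P=\{3,5,7\}$ by a result of Burshtein~\cite{Bur}. Algorithms, tables and special families of solutions can be found in~\cite{CMPRW,Lev}. The general problem was studied by Chen, Elsholtz and Jiang, who obtained the following.

\begin{thm}[Chen, Elsholtz and Jiang {\cite[Theorems 2 and 3]{CEJ}}]\label{thm:cej}
  The set $\K$ is nonempty if and only if
  \begin{equation}\label{eq:cond}
    \prod_{p\in P}\frac{p}{p-1}>2.
  \end{equation}
  It is a finite union of arithmetic progressions, and there is a constant $c_1>1$ such that
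  \begin{equation*}
    c_1^k\leq T_k\leq 2^{(1+o(1))\,tk^2/2}
  \end{equation*}
  for all sufficiently large $k\in\K$.
\end{thm}

They posed the following problem~\cite[Section 2]{CEJ}: \emph{is there a constant $V$, depending only on $P$, such that $T_k\leq V^k$?} As far as we know, the gap between $k$ and $k^2$ in the exponent has not been narrowed since. The general theory of $S$-unit equations does not help here. Evertse's theorem~\cite{Ev} gives $T_k\leq(2^{35}k^2)^{k^3(t+1)}$, and the bounds for arbitrary groups of finite rank~\cite{ESS,AV} are larger still.

In this paper we solve the problem and find the order of magnitude of $\log T_k$. It lies strictly between the two bounds of Theorem~\ref{thm:cej}.

\begin{thm}\label{thm:main}
  Suppose that \eqref{eq:cond} holds. Then there is a constant $\eta=\eta(P)>0$ such that
  \begin{equation*}
    \eta^k\,k^{(t-1)k}\leq T_k\leq k^{90tk}
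  \end{equation*}
  for all sufficiently large $k\in\K$.
\end{thm}

Condition~\eqref{eq:cond} forces $t\geq2$. So the answer to the problem is negative for every set of primes that admits a solution at all. We do not determine the exact constant in front of $k\log k$. We expect it to be $t-1$, see Remark~\ref{rem:sharp}.

The upper bound needs neither~\eqref{eq:cond} nor distinct denominators, and it is uniform in the primes.

\begin{thm}\label{thm:upper}
  Let $k,t\geq1$ and $M=\max(2k,3t,6)$. For every set $P$ of $t$ primes, the number of tuples $(x_1,\dots,x_k)\in S^k$ that satisfy~\eqref{eq:main} is at most $M^{(79t+9)(k+1)}$.
\end{thm}

For the lower bound, we choose almost all terms freely and complete the sum with $O(k/\log k)$ further terms. Expansions of similar length are known for multi-base number systems~\cite{DJM,KSW}. We need to control numerators and repetitions as well, and we do so by $p$-adic approximation. This is the content of Sections~\ref{sec:subst} and~\ref{sec:lower}.

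For the upper bound, we group the terms into \emph{levels} according to their $p$-adic valuations. For one prime this is the classical approach~\cite{FP,EHP}, and our weight of such a grouping contains the multinomial coefficient that is used in~\cite{KW}. With several primes, the valuations are only known to be at most exponential in $k$, so we cannot afford to record them exactly. We record them at a coarse scale instead (Section~\ref{sec:levels}). Solutions that agree at this scale satisfy additional linear equations. This follows from a determinant argument of the kind known as a gap principle, cf.~\cite[Section 4]{EF}. As is customary for unit equations~\cite{Ev,ESS}, we then split these equations into minimal vanishing subsums and use induction. The new point is that the scale can be chosen so that the gain from the induction covers the cost of recording the valuations (Sections~\ref{sec:rec} and~\ref{sec:upper}). The argument is elementary and does not use the Subspace Theorem.

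Section~\ref{sec:lengths} deals with the set $\K$. Czenky, McGovern, Plavnik, Rowell and Watkins~\cite[Section 2]{CMPRW} noted a necessary congruence condition on $k$, and that it is not sufficient for small $k$. We show that it is the only obstruction for large $k$.

\begin{thm}\label{thm:lengths}
  Suppose that \eqref{eq:cond} holds, and let $g=\gcd\{p-1 : p\in P\}$. A sufficiently large integer $k$ belongs to $\K$ if and only if $k\equiv1\pmod g$.
\end{thm}

Throughout, $\Gamma$ is the group of positive rationals generated by $P$, and $v_p$ is the $p$-adic valuation. Numerators always refer to fractions in lowest terms.

\section{Substitutions and Short Expansions}\label{sec:subst}

In this section and the next we assume~\eqref{eq:cond}, and all constants may depend on $P$. A \emph{representation} of length $k$ is a solution of~\eqref{eq:main} that satisfies~\eqref{eq:distinct}. An \emph{expansion} is a finite subset of $\Gamma$ with sum $1$; its elements need not be unit fractions. We start with a substitution that is also used in~\cite[Section 4]{CEJ}.

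\begin{lemma}\label{lem:subst}
  Let $x_1<\dots<x_k$ be a representation, and let $E$ be an expansion all of whose numerators divide $x_k$. Then $x_1,\dots,x_{k-1}$ and the numbers $x_k/u$, $u\in E$, form a representation of length $k+|E|-1$. Different expansions $E$ give different representations.
\end{lemma}

\begin{proof}
  The numbers $x_k/u$ are distinct elements of $S$, and their reciprocals add up to $1/x_k$. They are exactly those denominators of the new representation that are at least $x_k$.
\end{proof}

The reciprocals of a representation form an expansion whose numerators are all $1$. Hence
\begin{equation}\label{eq:mono}
  T_{k+l-1}\geq T_l\qquad\text{whenever }k\in\K.
\end{equation}
In particular, the set $\{k-1 : k\in\K\}$ is closed under addition. It is nonempty by Theorem~\ref{thm:cej}. If $d$ denotes its greatest common divisor, then
\begin{equation}\label{eq:d}
  \text{$\K$ consists of all but finitely many positive integers $k\equiv1\pmod d$.}
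\end{equation}

Fix one representation, with length $k_0$ and largest denominator $y$. The number $y$ is not a power of a prime $p$, since $1/y$ would then be the only term of minimal $p$-adic valuation. So we can fix two distinct primes $q_1$ and $q_2$ that divide $y$. Repeated use of Lemma~\ref{lem:subst} gives, for every $j\geq1$, a representation $R_j$ of length $j(k_0-1)+1$ with largest denominator $y^j$. Every expansion whose numerators divide $(q_1q_2)^j$ can be substituted into $R_j$.

We need the following refinement of a theorem of Birch~\cite{Birch}.

\begin{lemma}[Hegyv\'ari~\cite{Heg}, see also {\cite[Lemma 4.3]{CEJ}}]\label{lem:birch}
  There is an integer $\kappa$ such that every sufficiently large integer is a sum of distinct numbers $q_1^\alpha q_2^\beta$ with $\alpha\geq0$ and $0\leq\beta\leq\kappa$.
\end{lemma}

The next lemma removes $h$ digits of a $p$-adic expansion at the cost of a bounded number of terms.

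\begin{lemma}\label{lem:digits}
  For distinct primes $p$ and $q$ there is a constant $c_0$ with the following property. Let $a,h\geq1$ be integers, and let $z\in\Q$ satisfy $v_p(z)\geq-a$. Then there is a set of at most $c_0$ numbers $q^b/p^a$, with $1\leq b\leq c_0p^h$, whose sum $z'$ satisfies $v_p(z-z')\geq h-a$.
\end{lemma}

\begin{proof}
  Set $f=v_p(q^{2(p-1)}-1)$ and $c_0=p^f$. We have $f\geq1$, and $f\geq3$ if $p=2$. Therefore the powers of $q^{2(p-1)}$ are dense in $1+p^f\Z_p$. So every integer that is $1$ modulo $p^f$ is congruent to a power of $q$ modulo $p^h$.

  Choose an integer $Z$ with $v_p(p^az-Z)\geq h$, and choose $m\in\{1,\dots,p^f\}$ with $m\equiv Z\pmod{p^f}$. Then $Z$ is the sum of the $m$ integers $1,\dots,1,Z-m+1$, each of which is $1$ modulo $p^f$. The order of $q$ modulo $p^h$ is less than $p^h$. Hence the $i$th of these integers is congruent modulo $p^h$ to some $q^{b_i}$ with $(i-1)p^h<b_i\leq ip^h$. The numbers $q^{b_i}/p^a$ are distinct and have the required sum.
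\end{proof}

\section{Getting the Lower Bound}\label{sec:lower}

Let $S_k$ be the set of the $k^t$ integers $x\in S$ with $1\leq v_p(x)\leq k$ for all $p\in P$. We first show that the reciprocals of an arbitrary subset of $S_k$ can be completed to a fixed power of $q_2$ with few additional terms.

\begin{lemma}\label{lem:complete}
  For every sufficiently large $k$ there are positive integers $B,j=O(\sqrt k)$ with the following property. For each $X\subseteq S_k$ there is a set $C_X\subset\Gamma$ such that
  \begin{equation*}
    \sum_{x\in X}\frac1x+\sum_{u\in C_X}u=q_2^B
    \qquad\text{and}\qquad |C_X|=O\Big(\frac{k}{\log k}\Big),
  \end{equation*}
  uniformly in $X$. The numerators of the elements of $C_X$ divide $(q_1q_2)^j$, and no element of $C_X$ is the reciprocal of an integer greater than $1$.
\end{lemma}

\begin{proof}
  Start with $z=-\sum_{x\in X}1/x$. We have $|z|<1$ and $v_p(z)\geq-k$ for all $p\in P$. We treat the primes $p\in P$ one after the other. Pick $q\in\{q_1,q_2\}$ different from $p$, and set
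  \begin{equation*}
    h=\Big\lfloor\frac{\log k}{2\log p}\Big\rfloor,
  \end{equation*}
  so that $h\geq1$ and $p^h\leq\sqrt k$. Apply Lemma~\ref{lem:digits} for $a=k,k-h,k-2h,\dots$, as long as $a\geq1$, and replace $z$ by $z-z'$ each time. Afterwards $v_p(z)\geq0$. The subtracted numbers are integral at all other primes, so the inequalities $v_{p'}(z)\geq-k$ or $v_{p'}(z)\geq0$ for $p'\neq p$ remain valid.

  In the end, $z$ is an integer and $z\leq0$. We have subtracted $O(k/\log k)$ numbers $q^b/p^a$ with $a\geq1$ and $1\leq b=O(\sqrt k)$. They are distinct, because such a number determines $p$, $a$ and $b$. It follows that $|z|\leq\exp(O(\sqrt k))$. So we can choose $B=O(\sqrt k)$, independently of $X$, such that $B\geq\sqrt k$ and $q_2^B\geq2|z|$.

  The integer $q_2^B+z$ lies between $q_2^B/2$ and $q_2^B$. By Lemma~\ref{lem:birch}, it is a sum of distinct integers $q_1^\alpha q_2^\beta$ with $\beta\leq\kappa$. Here $\alpha=O(\sqrt k)$, so there are $O(\sqrt k)$ of them. Let $C_X$ consist of these integers and of the numbers subtracted before. All exponents in their numerators are $O(\sqrt k)$, which gives~$j$.
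\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
  Let $k\in\K$ be large. For $X\subseteq S_k$, the set
  \begin{equation*}
    E_X=q_2^{-B}\big(\{1/x : x\in X\}\cup C_X\big)
  \end{equation*}
  is an expansion. By the last assertion of Lemma~\ref{lem:complete}, it determines $X$. We substitute $E_X$ into~$R_j$. This gives a representation of length at most $|X|+c_2k/\log k$ for some constant $c_2$, and different sets $X$ give different representations.

  Now consider only sets $X$ of size
  \begin{equation*}
    m=k-\big\lceil(c_2+1)k/\log k\big\rceil.
  \end{equation*}
  Each length $l$ that we obtain satisfies $k-l\geq k/\log k$ and $k\equiv l\equiv1\pmod d$. So $k-l+1\in\K$ by~\eqref{eq:d}, and $T_k\geq T_l$ by~\eqref{eq:mono}. There are fewer than $k$ possible lengths. Therefore
  \begin{equation*}
    k\,T_k\geq\binom{k^t}{m}\geq\Big(\frac{k^t}{m}\Big)^m\geq k^{(t-1)m}=k^{(t-1)k}e^{-O(k)}.\qedhere
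  \end{equation*}
\end{proof}

\begin{remark}\label{rem:sharp}
  Like every additive semigroup of positive integers, $\{k-1 : k\in\K\}$ is finitely generated. By Lemma~\ref{lem:subst}, the auxiliary representation of length $k-l+1$ can thus be chosen with denominators $e^{O(k)}$. Then all representations constructed above satisfy $x_k\leq e^{Ck}$ for a constant $C$.

  On the other hand, $S$ has $O(L^t)$ elements up to $e^L$, so at most $O(L^t)^k/k!$ representations satisfy $x_k\leq e^L$. Hence the number of representations with $x_k\leq e^{Ck}$ is exactly $k^{(t-1)k}e^{O(k)}$. The exponent $t-1$ in Theorem~\ref{thm:main} could only be raised by representations with $\log x_k\geq k^{1+\varepsilon}$ for some fixed $\varepsilon>0$. We conjecture that $\log T_k\sim(t-1)k\log k$ for $k\in\K$.
\end{remark}

\section{Levels and Weights}\label{sec:levels}

We turn to the upper bound, so $P$ is now an arbitrary set of $t\geq1$ primes. The recursion leads to equations with general coefficients. Fix an integer $M\geq\max(3t,6)$. For $2\leq n\leq M$ and nonzero rationals $a_1,\dots,a_n$, consider
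\begin{equation}\label{eq:linear}
  a_1u_1+a_2u_2+\dots+a_nu_n=0,\qquad \vc u=(u_1,\dots,u_n)\in\Gamma^n.
\end{equation}
Proportional solutions are identified. Write $\lambda_p(z)=v_p(z)\log p$. We call a solution \emph{admissible} if no nonempty proper subsum in~\eqref{eq:linear} vanishes and
\begin{equation}\label{eq:height}
  |\lambda_p(u_i/u_j)|\leq2^M\qquad\text{for all $i$, $j$ and all $p\in P$.}
\end{equation}
Let $N(n)$ be the maximum number of admissible solutions, taken over all choices of the coefficients. The following bound is proved in Section~\ref{sec:upper}.

\begin{prop}\label{prop:linear}
  Set $c=26t$ and $D=53t+9$. For $2\leq n\leq M$ we have
  \begin{equation*}
    N(n)\leq F(n):=(n!)^c\,M^{D(n-2)}.
  \end{equation*}
\end{prop}

Fix an equation~\eqref{eq:linear}. Given a solution $\vc u$ and a prime $p\in P$, arrange the $n$ numbers $\lambda_p(a_iu_i)$ in nondecreasing order. The $n-1$ differences of consecutive numbers are the \emph{gaps} of $\vc u$ at $p$. A gap is \emph{wide at scale} $\theta>0$ if it is at least $\theta$. Cutting at the wide gaps yields an ordered partition
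\begin{equation*}
  \Pi_p(\theta)=(B_1,\dots,B_s)
\end{equation*}
of $\{1,\dots,n\}$ into \emph{levels}, where $B_1$ corresponds to the smallest valuations. The \emph{weight} of an ordered partition $\Pi=(B_1,\dots,B_s)$ is
\begin{equation*}
  W(\Pi)=\frac{n!}{|B_1|!\cdots|B_s|!}\,M^{s-1}.
\end{equation*}

The \emph{profile} of $\vc u$ at scale $\theta$ consists of the following data for each $p\in P$: the partition $\Pi_p(\theta)$, and the list of the positive integers $m=\lfloor\delta/\theta\rfloor$, where $\delta$ runs through the wide gaps at $p$ in order. Its \emph{cost} is
\begin{equation*}
  \ell(\theta)=G(\theta)+2\sum\log m,\qquad\text{where}\quad G(\theta)=\sum_{p\in P}\log W(\Pi_p(\theta))
\end{equation*}
and the first sum runs over the wide gaps at all primes of $P$. The cost depends only on the profile, and it satisfies an inequality of Kraft type.

\begin{lemma}\label{lem:kraft}
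  At any fixed scale, the sum of $e^{-\ell}$ over all profiles is at most $6^t$.
\end{lemma}

\begin{proof}
  We sum over all conceivable data, so that the sum factors over the primes. For given level sizes, the number of ordered partitions cancels the multinomial coefficient in $W$. Each factor thus equals
  \begin{equation*}
    \sum_{s=1}^n\binom{n-1}{s-1}\Big(\frac1M\sum_{m\geq1}\frac1{m^2}\Big)^{s-1}
    =\Big(1+\frac{\pi^2}{6M}\Big)^{n-1}\leq e^{\pi^2/6}<6.\qedhere
  \end{equation*}
\end{proof}

We call a set $\Y$ of solutions \emph{$\theta$-close} if, for all $\vc u,\vc u'\in\Y$, the quotients $w_i=u_i'/u_i$ satisfy
\begin{equation*}
  |\lambda_p(w_i/w_j)|\leq2n\theta\qquad\text{for all $i$, $j$ and all $p\in P$.}
\end{equation*}

\begin{lemma}\label{lem:close}
  The solutions with a given profile at scale $\theta$ form a $\theta$-close set.
\end{lemma}

\begin{proof}
  Fix $p$, and let $\mu_i$ be the sum of the integers $m$ that belong to the wide gaps below the level of $i$. Rounding a gap down to a multiple of $\theta$ changes it by less than $\theta$. Therefore
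  \begin{equation*}
    \mu_i\theta\leq\lambda_p(a_iu_i)-\min_j\lambda_p(a_ju_j)\leq(\mu_i+n)\theta.
  \end{equation*}
  The same holds for $\vc u'$, with the same $\mu_i$. So $\lambda_p(w_i)$ differs by at most $n\theta$ from a number that does not depend on $i$.
\end{proof}

From now on we only use the scales $\theta_j=M^{3j}$, $j\in\Z$. The next lemma finds a scale at which the weight of a single partition controls the cost of the whole profile at the next finer scale.

\begin{lemma}\label{lem:scale}
  Suppose that the gaps of $\vc u$ at the primes of $P$ are all less than $\theta_{M+1}$, and that they are not all zero. Then there are $J\in\{-1,0,\dots,M\}$ and $p\in P$ such that $\Pi_p(\theta_J)$ has at least two levels and
  \begin{equation*}
    \ell(\theta_{J-1})\leq c\log W(\Pi_p(\theta_J)).
  \end{equation*}
\end{lemma}

\begin{proof}
  Write $G_j=G(\theta_j)$. We have $G_j=0$ for $j>M$. Every nonzero gap is at least $\log2>\theta_{-1}$, so $G_{-2}=G_{-1}>0$. Hence there is a largest integer $J$ with
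  \begin{equation*}
    G_J>0\qquad\text{and}\qquad G_{J-1}\leq2G_J,
  \end{equation*}
  and $-1\leq J\leq M$. By maximality, $G_j\leq G_{j-1}/2$ for all $j>J$. Consequently
  \begin{equation*}
    \sum_{j\geq J-1}G_j\leq4G_J.
  \end{equation*}

  If a gap $\delta$ is wide at exactly $r\geq1$ of the scales $\theta_{J-1},\theta_J,\dots$, then $\lfloor\delta/\theta_{J-1}\rfloor<M^{3r}$. Moreover, at most $G_j/\log M$ gaps are wide at scale $\theta_j$, by the definition of $W$. For the profile at scale $\theta_{J-1}$, we thus obtain
  \begin{equation*}
    \sum\log m\leq3\sum_{j\geq J-1}G_j\leq12G_J.
  \end{equation*}
  So $\ell(\theta_{J-1})\leq G_{J-1}+24G_J\leq26G_J$. Finally, choose $p$ with $\log W(\Pi_p(\theta_J))\geq G_J/t$. This weight exceeds $1$, so there are at least two levels.
\end{proof}

\section{Linear Relations and the Recursive Step}\label{sec:rec}

We first show that a wide gap forces a new linear equation on all nearby solutions. It is important that this equation involves every unknown below the gap.

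\begin{lemma}\label{lem:relation}
  Let $\theta$ be one of the scales $\theta_j$, let $\Y$ be a $\theta$-close set of solutions of~\eqref{eq:linear}, and let $\vc u\in\Y$ and $p\in P$. Suppose that $A$ is a nonempty proper subset of $\{1,\dots,n\}$ with
  \begin{equation*}
    \min_{i\notin A}\lambda_p(a_iu_i)-\max_{i\in A}\lambda_p(a_iu_i)\geq M^3\theta.
  \end{equation*}
  Then there are nonzero rationals $\alpha_i$, $i\in A$, such that $\sum_{i\in A}\alpha_iu_i'=0$ for all $\vc u'\in\Y$.
\end{lemma}

\begin{proof}
  For $\vc u'\in\Y$, set $\vc w=(u_i'/u_i)_{1\leq i\leq n}$. We rescale $\vc u'$ so that the entries of $\vc w$ are positive integers without a common factor. Since $\Y$ is $\theta$-close, they are at most $\exp(2tn\theta)$. Each such vector satisfies $\sum_ia_iu_iw_i=0$.

  Let $U\subseteq\Q^A$ be the span of the restrictions of these vectors to $A$. We claim that $U$ contains no unit vector. Suppose that it contains the unit vector $\vc e_i$ for some $i\in A$. Choose $\vc w^{(1)},\dots,\vc w^{(r)}$ whose restrictions form a basis of $U$, and let $\Delta$ be a nonzero $r\times r$ minor of this basis. By Cramer's rule, some integer combination $\vc z\in\Z^n$ of $\vc w^{(1)},\dots,\vc w^{(r)}$ restricts to $\Delta\vc e_i$ on $A$. Hence
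  \begin{equation*}
    \Delta\,a_iu_i=-\sum_{h\notin A}z_h\,a_hu_h,
  \end{equation*}
  and comparing $p$-adic valuations gives
  \begin{equation}\label{eq:delta}
    \log|\Delta|\geq\lambda_p(\Delta)\geq M^3\theta.
  \end{equation}

  If $\theta\geq1$, then
  \begin{equation*}
    \log|\Delta|\leq n\log n+2tn^2\theta<3tn^2\theta\leq M^3\theta.
  \end{equation*}
  Otherwise $\theta\leq M^{-3}$, so $2tn\theta<\log2$. Then every $\vc w$ equals $(1,\dots,1)$, and $\Delta=1$. Both cases contradict~\eqref{eq:delta}, which proves the claim.

  It follows that the orthogonal complement of $U$ lies in no coordinate hyperplane of $\Q^A$. As $\Q$ is infinite, it contains a vector $(\beta_i)_{i\in A}$ without zero entries. We take $\alpha_i=\beta_i/u_i$.
\end{proof}

A partition into levels gives a nested family of such equations. We solve them one level at a time.

\begin{lemma}\label{lem:count}
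  Let $3\leq n\leq M$, and assume that $N(n')\leq F(n')$ for $2\leq n'<n$. Let $\Pi=(B_1,\dots,B_s)$ be an ordered partition of $\{1,\dots,n\}$ with $s\geq2$, and set $A_j=B_1\cup\dots\cup B_j$. Let $\Y$ be a set of admissible solutions of~\eqref{eq:linear}. Suppose that, for each $j<s$, some rational linear form $L_j$ with support exactly $A_j$ vanishes on $\Y$. Then
  \begin{equation*}
    |\Y|\leq\frac{F(n)}{W(\Pi)^c\,M^{t+2}}.
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $L_s$ be the left hand side of~\eqref{eq:linear}. We associate a rooted tree with each $\vc u\in\Y$, count the solutions for a given tree, and then sum over all trees.

  Start with $n$ isolated leaves $1,\dots,n$, and carry out stages $j=1,\dots,s$. At the beginning of stage $j$, the set $A_j$ is the union of the leaf sets of some of the current trees, and the elements of $B_j$ are still isolated. For each of these trees $\tau$, let $\sigma(\tau)$ be the subsum of $L_j(\vc u)$ over the leaves of $\tau$. The numbers $\sigma(\tau)$ add up to zero. We leave the trees with $\sigma(\tau)=0$ unchanged; no element of $B_j$ is among them. We split the others into groups such that, within each group, the numbers $\sigma(\tau)$ add up to zero and have no vanishing nonempty proper subsum. If there are several ways to do so, we pick one. Each group has at least two members, and we join their roots to a new vertex, which is labelled with the stage $j$.

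  At the beginning of stage $s$ there are at least two trees. Since $\vc u$ is admissible, they form a single group. So we end up with one rooted tree, in which the parent of each leaf in $B_j$ has stage $j$. The number $r$ of its internal vertices therefore satisfies $s\leq r\leq n-1$. Let an internal vertex $v$ have $d_v\geq2$ children, of which $l_v$ are leaves. Counting edges, we find
  \begin{equation}\label{eq:edges}
    \sum_v(d_v-l_v)=r-1\qquad\text{and}\qquad\sum_v(d_v-2)=(n-2)-(r-1).
  \end{equation}
  In particular, $d_v<n$, because $r\geq2$.

  Now fix a tree with its stages, and visit the internal vertices in order of increasing stage. When we reach $v$, we already know the ratios $u_i/u_{i'}$ within each subtree $\tau$ that is rooted at a child of $v$. Let $i(\tau)$ be the smallest leaf of $\tau$. Then $\sigma(\tau)=\beta_\tau u_{i(\tau)}$, where $\beta_\tau$ is a nonzero rational that is determined by these ratios. By construction, the numbers $u_{i(\tau)}$ form an admissible solution of the equation $\sum_\tau\beta_\tau u_{i(\tau)}=0$ in $d_v$ unknowns. There are at most $F(d_v)$ possibilities for it, and each of them determines all ratios below $v$. We have $d_v!\leq l_v!\,M^{d_v-l_v}$, so by~\eqref{eq:edges} the number of solutions with the given tree is at most
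  \begin{equation*}
    \prod_vF(d_v)\leq\Big(\prod_vl_v!\Big)^cM^{D(n-2)-(D-c)(r-1)}.
  \end{equation*}

  To describe a tree, we number its $r$ internal vertices and record, for each of them, the stage, the parent (if any) and $l_v$. There are at most $M^{3r}$ such records. For a record that occurs, the leaves can be attached in $b/\prod_vl_v!$ ways, where $b=\prod_j|B_j|!$. In particular, $\prod_vl_v!\leq b$. Since $c\geq1$, we obtain
  \begin{equation*}
    |\Y|\leq b^cM^{D(n-2)}\sum_{r\geq s}M^{3r-(D-c)(r-1)}
    \leq 2M^3\,b^cM^{D(n-2)-(D-c-3)(s-1)}.
  \end{equation*}
  Finally, $F(n)/W(\Pi)^c=b^cM^{D(n-2)-c(s-1)}$ and $D-2c-3=t+6$. So the right hand side equals
  \begin{equation*}
    \frac{F(n)}{W(\Pi)^c}\cdot2M^{3-(t+6)(s-1)}\leq\frac{F(n)}{W(\Pi)^c\,M^{t+2}}.\qedhere
  \end{equation*}
\end{proof}

\section{Getting the Upper Bound}\label{sec:upper}

We can now combine the two previous sections.

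\begin{proof}[Proof of Proposition~\ref{prop:linear}]
  We use induction on $n$. Clearly $N(2)\leq1\leq F(2)$. Let $n\geq3$, and fix an equation~\eqref{eq:linear}.

  Suppose first that some admissible solution $\vc u$ has a gap of size at least $\theta_{M+1}$ at some prime $p\in P$. By~\eqref{eq:height}, the set $\Y$ of all admissible solutions is $\theta_M$-close. Lemma~\ref{lem:relation} provides the linear forms that Lemma~\ref{lem:count} requires for the partition $\Pi_p(\theta_{M+1})$ of $\vc u$. Thus $|\Y|\leq F(n)$.

  So we may assume that all gaps of all admissible solutions are less than $\theta_{M+1}$. At most one solution has only zero gaps, since this condition determines all $v_p(u_i/u_j)$. To every other admissible solution we assign an integer $J$ as in Lemma~\ref{lem:scale}, together with its profile at scale $\theta_{J-1}$.

  Let $\Y$ be a nonempty class of solutions with the same $J$ and the same profile, and let $\ell$ be the cost of this profile. By Lemma~\ref{lem:close}, the class is $\theta_{J-1}$-close. Pick $\vc u\in\Y$, and let $\Pi=\Pi_p(\theta_J)$ be its partition from Lemma~\ref{lem:scale}. Consecutive levels of $\Pi$ are separated by gaps of size at least $M^3\theta_{J-1}$. Lemmas~\ref{lem:relation} and~\ref{lem:count} therefore give
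  \begin{equation*}
    |\Y|\leq\frac{F(n)}{W(\Pi)^c\,M^{t+2}}\leq\frac{F(n)}{M^{t+2}}\,e^{-\ell}.
  \end{equation*}
  There are $M+2$ values of $J$. By Lemma~\ref{lem:kraft} and $M\geq6$, the number of admissible solutions is at most
  \begin{equation*}
    1+\frac{(M+2)\,6^t}{M^{t+2}}\,F(n)\leq1+\frac{F(n)}4\leq F(n).\qedhere
  \end{equation*}
\end{proof}

To apply the proposition, we only need the well-known doubly exponential bound for the denominators, cf.~\cite[Section 4]{CEJ}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
  Let $(x_1,\dots,x_k)\in S^k$ satisfy~\eqref{eq:main}, and suppose for a moment that $x_1\leq\dots\leq x_k$. For $0\leq j<k$ we have
  \begin{equation*}
    \frac1{x_1\cdots x_j}\leq1-\sum_{i\leq j}\frac1{x_i}\leq\frac{k}{x_{j+1}}.
  \end{equation*}
  With $Q_j=kx_1\cdots x_j$, this gives $x_{j+1}\leq Q_j$ and $Q_{j+1}\leq Q_j^2$. So every denominator satisfies $\log x_i\leq2^{k-1}\log k\leq2^M$, in whatever order the terms are arranged.

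  Hence $(1/x_1,\dots,1/x_k,1)$ satisfies~\eqref{eq:height}. It solves $u_1+\dots+u_k-u_{k+1}=0$, and by positivity no nonempty proper subsum vanishes. Different tuples give solutions that are not proportional. Since $k+1\leq M$, Proposition~\ref{prop:linear} bounds their number by
  \begin{equation*}
    F(k+1)\leq M^{(c+D)(k+1)}=M^{(79t+9)(k+1)}.\qedhere
  \end{equation*}
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
  We have $t\geq2$, so $79t+9\leq84t$. For large $k$, Theorem~\ref{thm:upper} gives $T_k\leq(2k)^{84t(k+1)}\leq k^{90tk}$.
\end{proof}

\section{The Possible Lengths}\label{sec:lengths}

We return to the assumptions and the notation of Section~\ref{sec:subst}. In view of~\eqref{eq:d}, it remains to identify the modulus $d$. The idea is to start from $1=1/p+\dots+1/p$ and to expand the $p$ equal terms in pairwise disjoint ways. The individual expansions are those used in the proof of~\cite[Lemma 4.4]{CEJ}.

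\begin{proof}[Proof of Theorem~\ref{thm:lengths}]
  We show that $d=g$. Every element of $S$ is $1$ modulo $g$. Multiplying~\eqref{eq:main} by $x_1\cdots x_k$ therefore gives $k\equiv1\pmod g$ for all $k\in\K$, as in~\cite{CMPRW}. Thus $g$ divides $d$.

  For the converse, consider an expansion $E$ whose numerators are composed of $q_1$ and $q_2$. It can be substituted into $R_j$ for large $j$, and this increases the length by $|E|-1$. Hence
  \begin{equation}\label{eq:size}
    |E|\equiv1\pmod d.
  \end{equation}

  For large $h$, apply Lemma~\ref{lem:birch} to $q_2^h$ and divide by $q_2^h$. This yields such an expansion $E_h$, and all its elements have $q_2$-adic valuation between $-h$ and $\kappa-h$. Now let $p\in P$, and take $p$ large values $h_1,\dots,h_p$ that differ pairwise by more than $\kappa$. The sets $E_{h_1},\dots,E_{h_p}$ are pairwise disjoint, so
  \begin{equation*}
    E=\frac1p\,\big(E_{h_1}\cup\dots\cup E_{h_p}\big)
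  \end{equation*}
  is an expansion. Its numerators are again composed of $q_1$ and $q_2$. Applying~\eqref{eq:size} to $E$ and to each $E_{h_i}$, we find $1\equiv|E|\equiv p\pmod d$. So $d$ divides $p-1$ for every $p\in P$, which means that $d$ divides $g$.
\end{proof}

\end{document}
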